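\documentclass[letterpaper, 10 pt, journal, twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\let\labelindent\relax \usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{Willems' Fundamental Lemma for Incomplete Datasets and the Exact Amount of Data It Requires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
Willems \emph{et al.}'s fundamental lemma parameterizes the length $L$ trajectories of a linear system by windows of measured data. Its extension to multiple datasets tolerates missing samples, but only if fragments of $n+L$ consecutive samples survive, where $n$ is the system order. The aim of this paper is to remove this requirement. For an arbitrary pattern of available windows, we give a necessary and sufficient condition on the inputs under which the lemma holds for all systems. We then determine exactly for which patterns almost all inputs satisfy this condition. In particular, for almost every input sequence with $m$ channels, \emph{any} $m(n+L)+2n$ windows suffice, wherever they are located and for all systems at once. This number is optimal: no input sequence achieves the same with one window less. Controllability is not assumed; without it, the parameterization covers all trajectories that start in the reachable subspace. We apply the results to Page matrices and to identification from output samples taken at arbitrary times.
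\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} fundamental lemma of Willems and coauthors \cite{Willems2005} concerns a controllable linear system of order $n$, driven by an input that is persistently exciting of order $n+L$. It states that the length $L$ windows of the measured trajectory span all length $L$ trajectories of the system. This fact underlies many methods for data-driven simulation \cite{Markovsky2008}, predictive control \cite{Coulson2019} and feedback design \cite{DePersis2020}.

Van Waarde, De Persis, Camlibel and Tesi \cite[Thm. 2]{vanWaarde2020} extended the lemma to several trajectories whose inputs are \emph{collectively} persistently exciting of order $n+L$. Yu \emph{et al.} \cite[Thm. 1]{Yu2021} then removed controllability and replaced $n$ by the degree of the minimal polynomial of the state matrix. Shakouri, van Waarde and Camlibel \cite{Shakouri2025} proved that, for a single trajectory, persistency of excitation of order $n+L$ is also necessary if the input is to be \emph{universal}, i.e., to work for all controllable systems. Other refinements quantify the excitation \cite{Coulson2023,Berberich2023}, choose the input online \cite{vanWaarde2022}, or use prior knowledge of the system \cite{Shakouri2026}.

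Less is known when data are missing. The remedy in \cite{vanWaarde2020} is to regard the surviving fragments as separate trajectories. As noted there, this needs enough fragments of length at least $n+L$. Thus no guarantee remains if every $(n+L)$-th sample is lost, although a long experiment may still contain many complete windows. The rank test of Markovsky and D\"orfler \cite{Markovsky2023} can certify such data once they are measured, but does not say which input to apply. Conditions on the input are available for two periodic situations: Page matrices \cite[Thm. 2.1]{Coulson2022}, and periodically missing outputs, treated by Alsalti \emph{et al.} \cite{Alsalti2023}. The algorithm of \cite{Alsalti2023} accepts any pattern, but its a priori guarantee concerns the periodic case. To our knowledge, no such guarantee is known for arbitrary patterns.

Our first contribution is a fundamental lemma for an arbitrary set of windows taken from any number of experiments (Theorem \ref{t:lemma}). Its condition on the inputs is necessary and sufficient, and reduces to collective persistency of excitation if nothing is missing.

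Our second and main contribution is to determine when this condition can be met. We characterize the patterns on which almost all inputs are universal (Theorems \ref{t:generic} and \ref{t:explicit}). For one experiment with $m$ input channels, there must be either $m(n+L)+n$ consecutive windows, which is the classical requirement, or $m(n+L)+2n$ windows in arbitrary positions. Consequently, all gaps together cost only $n$ additional windows, whereas in the approach of \cite{vanWaarde2020} every single gap can cost that much. We also prove that no choice of input avoids this cost if the pattern is not known beforehand (Theorem \ref{t:optimal}).

Some of our tools are borrowed. Filtering the data by a polynomial that annihilates the state matrix is classical \cite{Green1986} and is used in \cite{vanWaarde2020,Yu2021,Berberich2023}. The construction of a system from a violated excitation condition follows the idea of \cite{Shakouri2025}. Counting parameters to show that generic experiments are informative is in the spirit of Sontag \cite{Sontag2002}, whose theorem concerns independent experiments on parameterized differential equations.

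Section \ref{s:lemma} contains the lemma for incomplete data. Section \ref{s:patterns} characterizes the admissible patterns, and Section \ref{s:optimal} establishes the optimal number of windows. Applications follow in Section \ref{s:examples} and conclusions in Section \ref{s:conclusions}.

\subsection{Notation}

\noindent
We write $[i,j]$ for the set of integers $t$ with $i\le t\le j$, and $f_{[i,j]}$ for the column vector that stacks $f(i),\dots,f(j)$. We put $a_+:=\max\{a,0\}$. A polynomial $p(\zeta)=\sum_k p_k\zeta^k$ with scalar or row vector coefficients is identified with the row $\begin{bmatrix}p_0&p_1&\cdots\end{bmatrix}$, and coefficients outside its range are zero. It acts on signals by $p(\sigma)f(t):=\sum_k p_kf(t+k)$. A \emph{root} of $p$ is a number $\lambda\in\mathbb{C}$ with $p(\lambda)=0$. By $\ker M$ we mean the right kernel of $M$. ``Almost all'' refers to Lebesgue measure.

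\section{Willems \emph{et al.}'s fundamental lemma in the context of incomplete data}
\label{s:lemma}

We consider real systems with $m\ge1$ inputs,
\begin{subequations}\label{system}
\begin{align}
\mathbf{x}(t+1)&=A\mathbf{x}(t)+B\mathbf{u}(t),\\
\mathbf{y}(t)&=C\mathbf{x}(t)+D\mathbf{u}(t),
\end{align}
\end{subequations}
and denote the reachable subspace of $(A,B)$ by $\mathcal{R}$. Fix integers $n,L\ge1$ and set
$$
\mu:=m(n+L).
$$
Let $\Sigma_n$ be the class of systems \eqref{system}, of any state and output dimension, for which the minimal polynomial of $A$ has degree at most $n$. It contains all systems of order at most $n$.

We perform $q$ experiments. The $i$-th one has length $T_i\ge L$, an arbitrary initial state, and input, state and output $u^i,x^i,y^i$. Its windows are the intervals $[t,t+L-1]$, which we label by $t\in W_i:=[0,T_i-L]$. A \emph{pattern} is a tuple $S=(S_1,\dots,S_q)$ of sets $S_i\subseteq W_i$. The windows in $S_i$ are available and the others are missing. Let $X_S$, $U_S$ and $Y_S$ be the matrices with columns
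$$
x^i(t),\quad u^i_{[t,t+L-1]}\quad\text{and}\quad y^i_{[t,t+L-1]},
$$
respectively, where $i\in[1,q]$ and $t\in S_i$.

\begin{definition}\label{d:universal}
The inputs $u=(u^1,\dots,u^q)$ are \emph{universal on $S$} if
\begin{equation}\label{universal}
\mathcal{R}\times\mathbb{R}^{mL}\subseteq\im\begin{bmatrix}X_S\\U_S\end{bmatrix}
\end{equation}
for every system in $\Sigma_n$ and all initial states.
\end{definition}

For a controllable system, \eqref{universal} is the usual full row rank condition. To express universality in terms of the inputs alone, we use two matrices whose columns are indexed by
$$
E:=\{(i,t)\mid i\in[1,q],\ t\in[0,T_i-n-L]\}.
$$
The first is the mosaic-Hankel matrix $\mathcal{H}(u)$ of depth $n+L$. It has $\mu$ rows, and its column $(i,t)$ is $u^i_{[t,t+n+L-1]}$. The second depends on a real monic polynomial $d$ of degree $n$; the letter $d$ is reserved for such polynomials. The \emph{gap matrix} $\mathcal{G}_S(d)$ has one row for each missing window $(i,\tau)$, $\tau\in W_i\setminus S_i$. This row has the entry $d_{\tau-t}$ in column $(i,t)$, and zeros in the columns of the other experiments.

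\begin{definition}\label{d:pe}
The inputs $u$ are \emph{collectively persistently exciting on $S$} if, for every $d$,
$$
\rank\begin{bmatrix}\mathcal{H}(u)\\ \mathcal{G}_S(d)\end{bmatrix}=\mu+\rank\mathcal{G}_S(d).
$$
\end{definition}

Let $\mathcal{Z}_S$ be the space of tuples $z=(z^1,\dots,z^q)$ of signals $z^i:W_i\to\mathbb{R}$ that vanish on $S_i$. We identify $z$ with the row of its values at the missing windows. We also identify $p\in\mathbb{R}^{1\times\mu}$ with a $1\times m$ polynomial of degree at most $n+L-1$. Then Definition \ref{d:pe} says that the equation
\begin{equation}\label{key}
p\,\mathcal{H}(u)=z\,\mathcal{G}_S(d)
\end{equation}
has no solution $(p,d,z)$ with $p\ne0$ and $z\in\mathcal{Z}_S$. Written out column by column, \eqref{key} reads
\begin{equation}\label{keyrec}
p(\sigma)u^i(t)=d(\sigma)z^i(t)\quad\text{for all }(i,t)\in E.
\end{equation}

\begin{theorem}\label{t:lemma}
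For any pattern $S$ and any inputs $u$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item The inputs are collectively persistently exciting on $S$.
\item The inputs are universal on $S$.
\item For every system in $\Sigma_n$ and all initial states, each length $L$ input/output trajectory that starts in $\mathcal{R}$ satisfies
\begin{equation}\label{param}
\begin{bmatrix}\bar u_{[0,L-1]}\\ \bar y_{[0,L-1]}\end{bmatrix}=\begin{bmatrix}U_S\\Y_S\end{bmatrix}g
\end{equation}
for some real vector $g$.
\end{enumerate}
Moreover, if \eqref{key} has a solution in which $p$ and $d$ have no common root, then (ii) and (iii) fail for a controllable and observable system of order $n$.
\end{theorem}

Every right-hand side of \eqref{param} is a trajectory by linearity. For controllable systems, (iii) therefore parameterizes exactly the length $L$ trajectories. In general, since $x^i(t)\in A^tx^i(0)+\mathcal{R}$, statement (ii) gives
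$$
\im\begin{bmatrix}X_S\\U_S\end{bmatrix}=\big(\mathcal{R}+\spn\{A^tx^i(0)\mid i\in[1,q],\,t\in S_i\}\big)\times\mathbb{R}^{mL}.
$$
If no window is missing, then $\mathcal{G}_S(d)$ has no rows and (i) means that $\mathcal{H}(u)$ has full row rank. We thus recover \cite[Thm. 2]{vanWaarde2020} and the image formula of \cite[Thm. 1]{Yu2021}. In that case $d$ is free in \eqref{key}, so the last claim yields the converse of \cite{Shakouri2025}, now for any $q$. If windows are missing, the approach of \cite{vanWaarde2020} uses only the columns $(i,t)$ with $[t,t+n]\subseteq S_i$. These columns of $\mathcal{G}_S(d)$ are zero, so the condition in \cite{vanWaarde2020} implies (i).

\begin{IEEEproof}
We start with (i)$\Rightarrow$(ii). Take a system in $\Sigma_n$ and choose $d$ with $d(A)=0$. Define
$$
Q(\zeta):=\sum_{j=0}^{n-1}\zeta^j\sum_{k>j}d_kA^{k-1-j},
$$
so that $(\zeta I-A)Q(\zeta)=d(\zeta)I$. By substituting $x(t+k)=A^kx(t)+\sum_{j<k}A^{k-1-j}Bu(t+j)$, we see that every trajectory satisfies
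\begin{equation}\label{filter}
d(\sigma)x=Q(\sigma)Bu.
\end{equation}
Let $\begin{bmatrix}\xi&\eta\end{bmatrix}$ be in the left kernel of the matrix in \eqref{universal}, and view $\eta$ as a $1\times m$ polynomial of degree at most $L-1$. The signals $z^i:=\xi x^i+\eta(\sigma)u^i$ on $W_i$ form an element of $\mathcal{Z}_S$. By \eqref{filter} they satisfy \eqref{keyrec} with
$$
p(\zeta)=\xi Q(\zeta)B+d(\zeta)\eta(\zeta)=d(\zeta)\big(\xi(\zeta I-A)^{-1}B+\eta(\zeta)\big).
$$
By (i), $p=0$. Separating the polynomial and strictly proper parts of $p/d$ gives $\eta=0$ and $\xi A^kB=0$ for all $k\ge0$. Hence $\begin{bmatrix}\xi&\eta\end{bmatrix}$ annihilates $\mathcal{R}\times\mathbb{R}^{mL}$, which proves \eqref{universal}.

The implication (ii)$\Rightarrow$(iii) holds because a length $L$ input/output trajectory is a fixed linear function of its initial state and its input.

To prove (iii)$\Rightarrow$(i), suppose that \eqref{key} holds with $p\neq0$. Divide $p=d\eta+b$, with $\deg b\le n-1$ and $\deg\eta\le L-1$. Let $(A,B,\xi)$ be the observer canonical realization of $b/d$. It is observable, has order $n$ and characteristic polynomial $d$, and is controllable if $b$ and $d$ have no common root. The latter holds if $p$ and $d$ have none.

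The signal $v^i:=z^i-\eta(\sigma)u^i$ on $W_i$ satisfies $d(\sigma)v^i(t)=b(\sigma)u^i(t)$ for $(i,t)\in E$. By \eqref{filter}, so does $\xi x^i$. Observability allows us to choose $x^i(0)$ such that $\xi x^i$ and $v^i$ agree on $W_i\cap[0,n-1]$. As $d$ is monic, they then agree on $W_i$. Taking $C=\xi$ and $D=0$, we obtain
$$
y^i(t)+\eta\,u^i_{[t,t+L-1]}=z^i(t)=0\quad\text{for }t\in S_i.
$$
So every trajectory of the form \eqref{param} satisfies $\bar y(0)+\eta\bar u_{[0,L-1]}=0$. However, $p\ne0$ implies that $\eta\ne0$ or that $\xi$ does not vanish on $\mathcal{R}$. In either case some trajectory starting in $\mathcal{R}$ violates this equation. Thus (iii), and hence (ii), fails for this system. This also proves the last claim.
\end{IEEEproof}

\section{Patterns on which almost all inputs are universal}
\label{s:patterns}

Definition \ref{d:pe} imposes infinitely many rank conditions, so it is not obvious that it can be satisfied when the windows are scattered. We now show that, for almost all inputs, the matter is decided by a single integer attached to the pattern.

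For $z\in\mathcal{Z}_S$, let $\mathcal{F}(z)$ be the $n\times|E|$ matrix whose column $(i,t)$ is $z^i_{[t,t+n-1]}$, and define
$$
\mathcal{J}(d,z):=\begin{bmatrix}\mathcal{G}_S(d)\\ \mathcal{F}(z)\end{bmatrix}.
$$
By \eqref{keyrec}, the derivative of $z\,\mathcal{G}_S(d)$ with respect to $z$ and $d_0,\dots,d_{n-1}$ is the map $(\delta z,\delta d)\mapsto\begin{bmatrix}\delta z&\delta d\end{bmatrix}\mathcal{J}(d,z)$.

\begin{definition}
The \emph{capacity} of the pattern $S$ is
$$
e(S):=\min_{d,\ z\in\mathcal{Z}_S}\dim\ker\mathcal{J}(d,z).
$$
\end{definition}

The minimum is attained outside a proper algebraic set of pairs $(d,z)$. Hence one rank computation with random entries gives $e(S)$ with probability one.

\begin{theorem}\label{t:generic}
For any pattern $S$, the following statements hold:
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item If $e(S)\ge\mu$, then almost all inputs are universal on $S$. More precisely, some nonzero polynomial with rational coefficients vanishes at all inputs that are not.
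\item If $e(S)<\mu$, then there is a nonempty open set of inputs, for each of which \eqref{universal} and \eqref{param} fail for some controllable and observable system of order $n$ and some initial states.
\end{enumerate}
\end{theorem}

Note the order of the quantifiers in (i). The exceptional set of inputs does not depend on the system or on its initial states. This is much stronger than saying that a random input works for a given system.

\begin{IEEEproof}
We first prove (i). By Theorem \ref{t:lemma}, a non-universal $u$ solves \eqref{key} with some $p\ne0$. After scaling $p$ and $z$, we may assume that $p$ has degree $k$ and that the $j$-th entry of $p_k$ is $1$. There are finitely many pairs $(k,j)$, so it suffices to treat one of them.

Equation \eqref{keyrec} can now be solved for $u^i_j(t+k)$, recursively in $t$. This gives $u=\Phi(p,d,z,v)$, where $v$ collects the remaining entries of $u$ and $\Phi$ is a polynomial map with integer coefficients. The same recursion applies to any right-hand side, so for every $p\ne0$,
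\begin{equation}\label{onto}
u\mapsto p\,\mathcal{H}(u)\ \text{ is onto }\mathbb{R}^{1\times|E|}.
\end{equation}

We claim that the derivative of $\Phi$ is nowhere surjective. Fix a point, with value $u$, and let $\mathcal{K}:=\ker\mathcal{J}(d,z)$. Then $\dim\mathcal{K}\ge\mu$. For $g\in\mathcal{K}$ we have $p\,\mathcal{H}(u)g=z\,\mathcal{G}_S(d)g=0$. Thus $\mathcal{H}(u)$ maps $\mathcal{K}$ into $\ker p$, which has dimension $\mu-1$. Hence there is a nonzero $g\in\mathcal{K}$ with $\mathcal{H}(u)g=0$. Differentiating \eqref{key}, we find that every $\delta u$ in the image of the derivative of $\Phi$ satisfies
$$
p\,\mathcal{H}(\delta u)=\begin{bmatrix}\delta z&\delta d\end{bmatrix}\mathcal{J}(d,z)-\delta p\,\mathcal{H}(u)
$$
for some $\delta p,\delta z,\delta d$. Multiplication by $g$ yields $p\,\mathcal{H}(\delta u)g=0$. By \eqref{onto}, this is a nontrivial linear constraint on $\delta u$, which proves the claim.

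The Jacobian criterion states that polynomials over $\mathbb{Q}$ whose gradients are everywhere linearly dependent satisfy a nontrivial polynomial relation over $\mathbb{Q}$; see, e.g., \cite{Ehrenborg1993}. Applied to the components of $\Phi$, it proves (i).

Next, we prove (ii). Choose $(d,z)$ such that $\mathcal{K}:=\ker\mathcal{J}(d,z)$ has dimension $e(S)\le\mu-1$. Such pairs are dense, so we may take $d$ with $n$ distinct real roots. To $g\in\mathbb{R}^{E}$ we associate the polynomials
\begin{equation}\label{gpoly}
g^i(\zeta):=\sum_{t}g_{(i,t)}\zeta^t,\qquad i\in[1,q].
\end{equation}
There are indices $i_1,\dots,i_{\mu-1}$ and distinct nonzero reals $\rho_1,\dots,\rho_{\mu-1}$, none a root of $d$, such that
\begin{equation}\label{separate}
g\in\mathcal{K}\text{ and }g^{i_j}(\rho_j)=0\text{ for all }j\ \Longrightarrow\ g=0.
\end{equation}
Indeed, we can impose these conditions one at a time. As long as a nonzero $g$ remains, some $g^i$ is a nonzero polynomial, and a suitable next condition lowers the dimension.

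Partition $[1,\mu-1]$ into sets $P_1,\dots,P_m$, with $|P_1|=n+L-1$ and $|P_k|=n+L$ for $k\ge2$. Define inputs $w$ by specifying their $k$-th channel as
$$
w^i_k(t):=\sum_{j\in P_k:\ i_j=i}\rho_j^{\,t}.
$$
Let $\pi(\zeta):=\prod_{j\in P_1}(\zeta-\rho_j)$ and $p:=\begin{bmatrix}\pi&0&\cdots&0\end{bmatrix}$. Then $p\,\mathcal{H}(w)=0$, and $\pi$ and $d$ have no common root. The entries of $\mathcal{H}(w)g$ are
$$
\sum_{j\in P_k}\rho_j^{\,s}\,g^{i_j}(\rho_j),\qquad k\in[1,m],\quad s\in[0,n+L-1].
$$
The Vandermonde matrices that appear here have full column rank. By \eqref{separate}, $\mathcal{H}(w)$ is therefore injective on $\mathcal{K}$.

By \eqref{onto}, there are inputs $u_0$ with $p\,\mathcal{H}(u_0)=z\,\mathcal{G}_S(d)$. All inputs $u=u_0+\gamma w$ then satisfy \eqref{key}, and for large $\gamma$ the matrix $\mathcal{H}(u)$ is injective on $\mathcal{K}$. Fix such a $u$. The matrix that stacks $\mathcal{H}(u)$ and $\mathcal{J}(d,z)$ has full column rank. In other words, the derivative of
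$$
(p,d,z)\mapsto p\,\mathcal{H}(u)-z\,\mathcal{G}_S(d)
$$
is surjective at our solution. By the implicit function theorem, \eqref{key} has a solution $(p',d',z')$ close to $(p,d,z)$ for all inputs close to $u$. By continuity of the resultant, $d'$ and the first entry of $p'$ have no common root. The last claim of Theorem \ref{t:lemma} completes the proof.
\end{IEEEproof}

To apply Theorem \ref{t:generic} we need to evaluate the capacity. A \emph{run} of $S_i$ is a maximal set of consecutive integers in $S_i$. A \emph{block} is a union of successive runs of $S_i$. Define
$$
\kappa:=\sum_{i=1}^q(|S_i|-n)_+,\qquad \kappa_0:=\sum_{R}(|R|-n)_+,
$$
where the second sum is over the runs $R$ of all experiments. The approach of \cite{vanWaarde2020} uses $\kappa_0$ columns of $\mathcal{H}(u)$ and hence needs $\kappa_0\ge\mu$. Note that $\kappa$ does not depend on the positions of the windows.

\begin{theorem}\label{t:explicit}
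The following statements hold:
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item We have $\max\{\kappa_0,\kappa-n\}\le e(S)\le\kappa$. In particular, almost all inputs are universal on $S$ whenever
$$
\sum_{i=1}^q(|S_i|-n)_+\ge m(n+L)+n.
$$
\item If some $S_i$ has a block $I$ with $|I|\ge n$ and $|S_i\setminus I|\ge n$, then $e(S)=\kappa-n$.
\item Let $q=1$. Almost all inputs are universal on $S$ if and only if $|S|\ge\mu+2n$ or $S$ contains $\mu+n$ consecutive integers.
\end{enumerate}
\end{theorem}

For several experiments the capacity can lie strictly between the bounds in (i). For instance, let $n=2$, $W_i=[0,3]$ and $S_i=\{0,2,3\}$ for all $i$, with $q\ge2$. For $d_0\ne0$, the kernel of $\mathcal{G}_S(d)$ is given by $g^i=\alpha_i(d_0-d_1\zeta)$. On this kernel, $\mathcal{F}(z)g=0$ is the single condition $\sum_i\alpha_iz^i(1)=0$. So $e(S)=q-1$, while $\kappa=q$ and $\kappa_0=0$.

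\begin{IEEEproof}
In the notation \eqref{gpoly}, the entry $(i,\tau)$ of $\mathcal{G}_S(d)g$ is the coefficient of $\zeta^\tau$ in $d\,g^i$. Hence $g\mapsto(d\,g^1,\dots,d\,g^q)$ identifies $\ker\mathcal{G}_S(d)$ with the tuples of multiples of $d$ whose $i$-th member has all its exponents in $S_i$. Divisibility by $d$ amounts to $n$ linear conditions, so $\dim\ker\mathcal{G}_S(d)\ge\kappa$. As $\mathcal{F}(z)$ has $n$ rows, $e(S)\ge\kappa-n$. Moreover, the $\kappa_0$ columns $(i,t)$ with $[t,t+n]\subseteq S_i$ are zero in $\mathcal{J}(d,z)$, so $e(S)\ge\kappa_0$.

For the upper bounds, fix $d$ with $n$ distinct positive roots. By Descartes' rule of signs, a nonzero real Laurent polynomial with at most $n$ terms has fewer than $n$ positive roots. Therefore:
\begin{itemize}
\item[($\ast$)] The Laurent polynomials with exponents in a given set of $k$ integers that vanish at all roots of $d$ form a space of dimension $(k-n)_+$.
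\end{itemize}
In particular $\dim\ker\mathcal{G}_S(d)=\kappa$, which proves (i).

We next show that, for every block $I$ of $S_i$,
\begin{equation}\label{block}
e(S)\le(|I|-n)_++(|S_i\setminus I|-n)_++\sum_{l\ne i}(|S_l|-n)_+.
\end{equation}
Put $\tau_1:=\min I-1$ and $\tau_2:=\max I+1$; neither belongs to $S_i$. Let $z^i$ be $1$ on $\{\tau_1,\tau_2\}\cap W_i$ and $0$ elsewhere, and let $z^l=0$ for $l\ne i$. Take $g\in\ker\mathcal{J}(d,z)$ and write $h:=g^i$. The equation $\mathcal{F}(z)g=0$ reads
\begin{equation}\label{twogaps}
h_{\tau_1-k}+h_{\tau_2-k}=0,\qquad k\in[0,n-1].
\end{equation}
This is also correct if $\tau_1$ or $\tau_2$ lies outside $W_i$, since the corresponding coefficients of $h$ are then zero.

Split $c:=d\,h$ as $c^-+c^0+c^+$, where the three parts have exponents below $\tau_1$, in $I$, and above $\tau_2$. For a root $\lambda$ of $d$ and any integer $\tau$, we have
$$
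\sum_{s>\tau}c_s\lambda^{s-\tau}=\sum_{k=0}^{n-1}h_{\tau-k}\sum_{l>k}d_l\lambda^{l-k}.
$$
Here the terms with $k<0$ drop out because $d(\lambda)=0$, and those with $k\ge n$ because the inner sum is empty. Adding these identities for $\tau_1$ and $\tau_2$ and using \eqref{twogaps}, we get
$$
\lambda^{-\tau_1}\big(c^0(\lambda)+c^+(\lambda)\big)+\lambda^{-\tau_2}c^+(\lambda)=0.
$$
Since $c(\lambda)=0$, it follows that $\zeta^{-\tau_2}c^+-\zeta^{-\tau_1}c^-$ vanishes at all roots of $d$. Its first term has only positive exponents and its second only negative ones. So it determines $(c^-,c^+)$ and has $|S_i\setminus I|$ possible exponents. By ($\ast$), the pair $(c^-,c^+)$ ranges over a space of dimension at most $(|S_i\setminus I|-n)_+$. If this pair is zero, then $c^0$ vanishes at the roots of $d$ and so lies in a space of dimension $(|I|-n)_+$. Each other experiment contributes at most $(|S_l|-n)_+$ dimensions. This proves \eqref{block}, and (ii) follows from \eqref{block} and (i).

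The ``if'' part of (iii) follows from (i) and Theorem \ref{t:generic}(i). Conversely, suppose that $|S|<\mu+2n$ and that all runs have fewer than $\mu+n$ elements. By Theorem \ref{t:generic}(ii), it suffices to show that $e(S)<\mu$. If $|S|<n$, then $e(S)=0$. Otherwise there is a block $I$ with $n\le|I|<\mu+n$. Indeed, if some run has at least $n$ elements, we take that run. If not, we take the shortest initial union of runs with at least $n$ elements, which has at most $2n-2$ elements. Now \eqref{block} gives
$$
e(S)\le\max\{|I|-n,\ |S|-2n\}<\mu,
$$
which proves the theorem.
\end{IEEEproof}

\section{The optimal number of windows}
\label{s:optimal}

An input that is tailored to a known pattern can do better than a typical one. For $n=m=L=1$, take $S=\{0,2,4\}$ and the input $0,1,0,0,1$. Then
$$
\det\begin{bmatrix}\mathcal{H}(u)\\ \mathcal{G}_S(d)\end{bmatrix}=\det\begin{bmatrix}0&1&0&0\\1&0&0&1\\1&d_0&0&0\\0&0&1&d_0\end{bmatrix}=-1
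$$
for all $d_0$. This input is therefore universal on $S$, although $|S|<\mu+2n=4$. Usually, however, one does not know in advance which data will be lost. The next theorem shows that special inputs then give no advantage.

\begin{theorem}\label{t:optimal}
Consider one experiment of length $T$, and let $1\le N\le T-L$, so that a pattern of $N$ windows misses at least one window. Then the following statements hold:
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item There exists an input that is universal on every pattern of $N$ windows if and only if
$$
N\ge m(n+L)+2n.
$$
In that case, almost all inputs have this property.
\item If $N\le\mu+2n-2$, then every input fails, on some pattern of $N$ windows, for a controllable system of order $n$. If $N=\mu+2n-1$, the same holds for a nonempty open set of inputs.
\end{enumerate}
\end{theorem}

The positive part can be stated without reference to $T$, $n$ or $L$. By Theorem \ref{t:generic}(i), it holds for every infinite input sequence whose entries are algebraically independent over $\mathbb{Q}$. Independent random entries with a density have this property almost surely. One such sequence serves all $n$, all $L$, all systems in $\Sigma_n$ and all choices of $m(n+L)+2n$ windows. The windows may even be selected by an adversary who has seen the data.

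\begin{IEEEproof}
There are finitely many patterns, so sufficiency in (i) follows from Theorem \ref{t:explicit}(iii). For $N=\mu+2n-1$, the pattern $[0,N]\setminus\{n\}$ has runs of lengths $n$ and $\mu+n-1$. Its capacity is less than $\mu$ by Theorem \ref{t:explicit}(ii), so the second claim of (ii) follows from Theorem \ref{t:generic}(ii).

For the remaining claims, fix any input $u$. Given $p\ne0$, put $f(t):=p(\sigma)u(t)$ for $t\in[0,N-n]$, and $f(t):=0$ otherwise. We will find $p$, $d$ and a signal $z$ on $[0,N]$ that vanishes except possibly at one point $\tau$, such that
\begin{equation}\label{local}
d(\sigma)z(t)=f(t)\quad\text{for }t\in[0,N-n].
\end{equation}
Because $d$ is monic, $z$ then extends to a solution of \eqref{keyrec} on $[0,T-L]$. By Theorem \ref{t:lemma}, $u$ is not universal on the pattern $[0,N]\setminus\{\tau\}$, which has $N$ windows. Whenever $f=0$, we take $z=0$ on $[0,N]$ and any $d$ that has no root in common with $p$. So we assume below that $f\ne0$.

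Let $N\le\mu+2n-1$. Choose $p\ne0$ such that $f$ vanishes on $[n+1,N-n]$. This is possible since we impose at most $\mu-1$ linear conditions. Let $s$ be the first index with $f(s)\ne0$, and define
$$
\tau:=s+n,\quad z(\tau):=f(s),\quad d(\zeta):=\sum_{k=0}^n\frac{f(\tau-k)}{f(s)}\zeta^k.
$$
Then $\tau\le N$ and $d$ is monic. As $f$ is supported in $[s,s+n]$, we have $d(\sigma)z(t)=d_{\tau-t}f(s)=f(t)$. Thus \eqref{local} holds, which proves (i).

Finally, let $N\le\mu+2n-2$. Now we can choose $p\ne0$ such that $f$ vanishes on $[n,N-n]$. Let $\tau\le n-1$ be the last index with $f(\tau)\ne0$. For $\gamma\ne0$, define
$$
z(\tau):=\gamma^{-1},\qquad d(\zeta):=\zeta^n+\gamma\sum_{k=0}^{\tau}f(\tau-k)\zeta^k.
$$
Again \eqref{local} holds. We have $d(0)\ne0$, and a given $\lambda\ne0$ is a root of $d$ for at most one $\gamma$. Since $p$ has finitely many roots, we can choose $\gamma$ such that $p$ and $d$ have no common root. The last claim of Theorem \ref{t:lemma} now yields (ii).
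\end{IEEEproof}

\section{Examples of application}
\label{s:examples}

\subsection{Trajectories with missing samples}

Suppose that $k\ge1$ samples of one experiment are erased at unknown times. Each erasure destroys at most $L$ windows. By Theorem \ref{t:optimal}, almost every input of length
$$
T\ge(m+1)(n+L)-1+n+kL
$$
is universal on what remains. The inputs at the erased times need not be recorded, as they do not appear in $U_S$. In comparison, erasures at the first $k$ times of the form $j(n+L)-1$ show that the approach of \cite{vanWaarde2020} needs
$$
T\ge(m+1)(n+L)-1+k(n+L).
$$

The identification example in \cite{vanWaarde2020} has $n=2$, $m=1$ and $L=3$, and relies on fragments of at least five samples. If every fourth sample is erased, there are no such fragments. Nevertheless, $T=35$ leaves nine windows, and these suffice for almost all inputs.

For state measurements we take $L=1$ and call a window available if $x(t)$, $u(t)$ and $x(t+1)$ are recorded. For almost all inputs, any $m(n+1)+2n$ such transitions give the full row rank condition used for feedback design in \cite{DePersis2020}. For a controllable plant with four states and two inputs, such as the batch reactor in \cite{vanWaarde2020}, any $18$ transitions of one experiment will do, even if no two are adjacent.

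\subsection{Page matrices}

A Page matrix corresponds to the pattern $\{0,L,2L,\dots\}$. The excitation condition of \cite[Thm. 2.1]{Coulson2022} requires at least $(mL+1)(n+1)-1$ columns. By Theorem \ref{t:explicit}(iii), for $L\ge2$ almost all inputs are universal if and only if there are at least $m(n+L)+2n$ columns. The product $nL$ thus disappears from the bound. For $m=2$, $n=10$ and $L=20$, the number of columns drops from $450$ to $80$.

\subsection{Identification from scattered output samples}

The results also apply when no complete output window exists, provided that the input is known at all times.

\begin{corollary}\label{c:id}
Almost every input sequence has the following property. Suppose that each output component of a system in $\Sigma_n$ is measured at $m(2n+1)+4n$ or more arbitrary times, which may differ between components. Then every system in $\Sigma_n$ that reproduces these samples from some initial state has the same transfer matrix.
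\end{corollary}

\begin{IEEEproof}
Let $(A,B,C,D)$ and $(A',B',C',D')$ both reproduce the samples. Their parallel connection belongs to $\Sigma_{2n}$. Let $S$ be the set of times at which component $j$ is measured. The row $\begin{bmatrix}C_j&-C'_j&D_j-D'_j\end{bmatrix}$ annihilates the matrix in \eqref{universal} for the parallel connection, with $L=1$. By Theorem \ref{t:optimal} with $(2n,1)$ in place of $(n,L)$, or by Theorem \ref{t:explicit}(iii) if nothing is missing, this row annihilates $\mathcal{R}\times\mathbb{R}^m$. Hence $D_j=D_j'$ and $C_jA^kB=C_j'(A')^kB'$ for all $k\ge0$.
\end{IEEEproof}

The parallel connection can be uncontrollable even if both systems are minimal, so it matters here that Definition \ref{d:universal} covers all of $\Sigma_n$. The number of samples in Corollary \ref{c:id} cannot be lowered. With one sample less and a suitable pattern, the proof of Theorem \ref{t:generic}(ii) gives, for an open set of inputs, a minimal system of order $2n$ with distinct real poles whose output $\xi x+\eta u$ vanishes at all sampling times. Dividing its modes into two halves writes this output as the difference of the outputs of two minimal systems of order $n$. These agree at all sampling times but have different transfer functions.

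\section{Conclusions}
\label{s:conclusions}

We have extended the fundamental lemma to arbitrary patterns of available windows, under a condition on the inputs that is necessary and sufficient. We have also characterized the patterns on which almost all inputs satisfy this condition. For one experiment with unpredictable losses, the exact requirement is $m(n+L)+2n$ windows, which is $n$ more than for complete data.

Three questions are not settled here. First, Theorem \ref{t:optimal}(i) is exact for the class $\Sigma_n$. If only controllable systems need to be served, we have not excluded that an exceptional input saves one window. Second, we have not classified the patterns with $e(S)<\mu$ that admit a tailored universal input, such as the one in Section \ref{s:optimal}. Third, our results concern noise-free data and give no bounds on singular values of the kind obtained in \cite{Coulson2023,Berberich2023} for complete data.

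\end{document}
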